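\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\pa{\partial}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\CV{\mathcal V}
\newcommand\CT{\mathcal T}
\newcommand\CS{\mathcal S}
\newcommand\Si{\Sigma}
\newcommand\vf{\varphi}
\newcommand\jj{\mathbf j}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Mat{\operatorname{Mat}}
\newcommand\rk{\operatorname{rk}}
\newcommand\ad{\operatorname{ad}}

\newtheoremstyle{slanted}{\medskipamount}{\medskipamount}{\slshape}{}{\bfseries}{.}{ }{}
\theoremstyle{slanted}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newtheorem*{problem}{Problem}

\begin{document}

\title[Sharp transversality for subbundles]
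{Sharp transversality and the Giambelli-type formula\\
for subbundles of the tangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\CV$ be a generic rank $n$ subbundle of the tangent bundle of an
$m$-manifold. M.~Kazarian and B.~Shapiro gave a determinantal formula for the
$\Z_2$-classes dual to the loci where the growth vector of $\CV$ drops. It
depends on a transversality property which they obtained in low dimensions and
conjectured in general. We prove their conjecture, so that the formula holds for
all $n$, all $m$ and all growth vectors. We also compute the exact codimension
$\tau(n,m)\ge\frac32m+1$ of the set of jets where transversality fails. The
formula holds for generic families of total dimension less than $\tau(n,m)$, and
this bound is sharp for every $n$ and $m$. Beyond it, the jets with a given
growth vector still form a manifold. We find its codimension and a determinantal
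formula for each successive degeneration.
\end{abstract}

\maketitle

\section{Preliminaries and results}

\subsection{History and motivation}
A subbundle $\CV\subset TM$, also called a distribution, generates at each point
a flag of subspaces spanned by the commutators of its sections. Typically this
flag grows as fast as the Jacobi identity permits, but the topology of $M$ may
force it to degenerate somewhere. For plane fields on $4$-manifolds the generic
degenerations were described by M.~Zhitomirskii \cite{Zh}, and their cohomology
classes were found in \cite{KMS}.

Kazarian and Shapiro \cite{KS} considered an arbitrary rank $n$ and dimension
$m$. They represented the degenerations by rank conditions on a map from a
bundle of free Lie algebras to $TM$, and derived a Giambelli-type formula from
W.~Fulton's results \cite{F}. To use it one must know that this rather special
map is generically transversal to the rank strata. Their Transversality Theorem
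covers $n=2$, $m\le8$ and $n\ge3$, $m\le n(n+1)(2n+1)/6$. Their Main Conjecture
says that, for all $n$ and $m$, the non-transversal jets form a set of
codimension greater than $m$. They note that a similar statement up to
codimension $m-\sqrt m$ is due to V.~Gershkovich and A.~Vershik \cite{GV}. They
also ask for which strata transversality holds, and how far the formula extends
to families.

Later work has mostly concerned the existence of distributions without
degenerations, see \cite{Vo} for Engel structures and \cite{MA} for all ranks
$n>2$. We know of no further progress on the conjecture. In the present paper we
prove it, with the optimal bound in place of $m$, and determine all the strata
on which transversality holds.

\subsection{Definitions and notation}
Throughout, $2\le n<m$. Let $L=\bigoplus_{j\ge1}L^j$ be the free real Lie algebra
on $x_1,\dots,x_n$. Put
$$L_k=L^1\oplus\dots\oplus L^k,\qquad d_j=\dim L^j,\qquad \pa_k=\dim L_k.$$
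A rank $n$ bundle $\CV$ has associated bundles $L^j(\CV)$ and $L_k(\CV)$. Their
characteristic classes are expressed through those of $\CV$ in \cite[\S3]{KS}.

A {\it family} of distributions consists of a submersion $N\to P$ with
$m$-dimensional fibers and a rank $n$ subbundle $\CV$ of the bundle $\CT$ of
vectors tangent to the fibers. For a single distribution $P$ is a point, $N=M$
and $\CT=TM$. Let $\CV^j_x\subset\CT_x$ be spanned by the values of the
commutators of length at most $j$ of sections of $\CV$.

A {\it growth vector} is a sequence of integers $r=(r_1,\dots,r_k)$ with $r_1=n$
and $r_k\le m$ such that the numbers
$$e_j=r_j-r_{j-1},\qquad h_j=d_j-e_j\qquad(r_0=0)$$
are nonnegative. We do not require $r_k=m$. We write $r'\le r$ for the entrywise
order on vectors of the same length. The degeneracy loci are
$$\Si_r=\{x:\dim\CV^j_x\le r_j,\ j\le k\},\qquad
\Si^\circ_r=\{x:\dim\CV^j_x=r_j,\ j\le k\}.$$
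Let $a_1\le\dots\le a_s$ be the list in which each $j$ occurs $h_j$ times. Thus
$s=\pa_k-r_k$ and $a_i\ge2$. The Young diagram of $r$ has rows
$\mu_i=m-r_{a_i}$, and its area is
$$cd(r)=\sum_jh_j(m-r_j).$$
We say that $\Si_r$ {\it has the expected codimension} if $\Si_r^\circ$ is a
possibly empty submanifold of codimension $cd(r)$, and the rest of $\Si_r$ is a
finite union of submanifolds of larger codimension.

\subsection{Main result}
Put $b_0=3$ if $n=2$ and $b_0=2$ if $n\ge3$. For $b\ge b_0$ put
$$\tau_b=m+1+\varepsilon_b-\pa_2-\pa_b+\max(m+2,\pa_{b+2}),$$
where $\varepsilon_2=1$ and $\varepsilon_b=0$ for $b>2$. Define
$$\tau=\tau(n,m)=\begin{cases}
\min_{b\ge b_0}\tau_b&\text{if }m\ge\pa_{b_0}-1,\\[2pt]
\pa_4-m+1-\binom{\pa_2-m+1}2&\text{if }n\ge3,\ m<\pa_2-1,\\[2pt]
10&\text{if }(n,m)=(2,3).
\end{cases}$$
We shall see that $\tau\ge\frac32m+1$. Here are some values.
$$\begin{array}{c|ccccccccc}
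m&3&4&5&8&12&14&20&30&100\\ \hline
\tau(2,m)&10&11&12&15&19&23&33&52&177\\
\tau(3,m)&&26&27&30&34&36&42&52&183
\end{array}$$
The word `generic' refers to a residual set of families, specified in \S2.

\begin{theorem}\label{main}
{\rm(a)} Let $\CV$ be a generic family and $r$ a growth vector. If $\dim N<\tau$
or $cd(r)<\tau$, then $\Si_r$ has the expected codimension and its dual class is
\begin{equation}\label{giambelli}
[\Si_r]=\det\Bigl(w_{\mu_i-i+j}\bigl(\CT-L_{a_i}(\CV)\bigr)\Bigr)_{1\le i,j\le s}
\in H^{cd(r)}(N;\Z_2).
\end{equation}
In particular, this holds for every growth vector of a generic distribution, in
every rank and dimension.

{\rm(b)} For every $n$ and $m$ there are a growth vector $r$ and a nonempty open
set of families on $N=\R^m\times\R^{\tau-m}$ for which $\Si_r^\circ$ is nonempty
although $cd(r)>\dim N$.
\end{theorem}

Here $w_i$ are the Stiefel--Whitney classes. Rows with $\mu_i=0$ do not affect
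the determinant, and \eqref{giambelli} is formula (11) of \cite{KS}.

\subsection{Local results}
Let $T=\R^m$ have coordinates $y_1,\dots,y_m$, and let $Q\subset T$ be spanned by
the last $m-n$ basis vectors. In suitable coordinates a distribution is spanned
by fields
\begin{equation}\label{frame}
X_i=\frac{\pa}{\pa y_i}+\sum_{l>n}\xi_{il}(y)\frac{\pa}{\pa y_l},
\qquad i=1,\dots,n.
\end{equation}
We call such an $n$-tuple $X$ a {\it frame}. Substituting $X_i$ for $x_i$ in
$u\in L$ gives a vector field $X_u$. Put $\vf(u)=X_u(0)$ and $T_j=\vf(L_j)$. Then
$T=T_1\oplus Q$ and $\vf(L^j)\subset Q$ for $j\ge2$. Restricting $\vf$ we get a
polynomial map
$$\Psi_k:J^{k-1}\to\Mat_k=\Hom(L^2\oplus\dots\oplus L^k,Q),$$
where $J^{k-1}$ is the space of $(k-1)$-jets of frames at $0$. Let
$\Mat_r\subset\Mat_k$ consist of the maps having rank $r_j-n$ on
$L^2\oplus\dots\oplus L^j$ for each $j$. It is a submanifold of codimension
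$cd(r)$. The set of jets with growth vector $r$ is $S_r=\Psi_k^{-1}(\Mat_r)$. We
call $r$ {\it realizable} if $S_r$ is nonempty, and {\it resonant} if
$$s\ge2,\qquad a_1+a_2\le k,\qquad r_{a_1+a_2}<m.$$

\begin{theorem}[Transversality theorem]\label{trans}
The map $\Psi_k$ is transversal to $\Mat_r$ at a point of $S_r$ if and only if
$r$ is not resonant. The set of non-transversal points has codimension at least
$\tau(n,m)$ in $J^{k-1}$, with equality for all sufficiently large $k$. Moreover,
$\tau(n,m)\ge\frac32m+1$.
\end{theorem}

This contains the Main Conjecture of \cite{KS}. (There one assumes
$\xi_{il}(0)=0$. This makes no difference: a linear shear along $Q$ splits off
the numbers $\xi_{il}(0)$ as a direct factor of $J^{k-1}$ on which $\Psi_k$ does
not depend.)

Theorem \ref{trans} comes from a description of all the sets $S_r$. Define
integers $g_1=0,g_2,\dots,g_k$ and $c(r)$ by
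\begin{equation}\label{gdef}
1-\sum_{j=1}^kg_jt^j\equiv\frac{1-nt}{\prod_{j=1}^k(1-t^j)^{e_j}}
\pmod{t^{k+1}},\qquad c(r)=\sum_{j=1}^kg_j(m-r_j).
\end{equation}

\begin{theorem}\label{strata}
A growth vector $r$ is realizable if and only if $g_j\ge0$ for all $j\le k$. In
that case $S_r$ is a submanifold of $J^{k-1}$ of codimension $c(r)$.
\end{theorem}

\begin{remark}
The realizability problem was treated by S.~Ignatovich \cite{Ig}, and we claim
no novelty for the first sentence of Theorem \ref{strata}. What we need is the
second one. The subalgebra $K$ used in its proof is the core Lie subalgebra of
G.~Sklyar and Ignatovich, who also use the one-sided ideal it generates, see
\cite{SI}, \cite{SBIR}. Our Lemma \ref{function} is a form of the usual
construction of privileged coordinates, compare \cite{Be}, \cite{SI}. The main
step here is Proposition \ref{deform}. It says that the commutators of a given
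length can be varied freely modulo $[K,K]$ while all shorter ones keep their
values.
\end{remark}

The paper is organized as follows. In \S2 we relate the global and the local
problems, and \S3 collects facts on free Lie algebras. Theorem \ref{strata} is
proved in \S4 and Theorem \ref{trans} in \S5. In \S6 we prove Theorem
\ref{main}(a), and a step-by-step determinantal formula valid for any number of
parameters (Theorem \ref{step}). Theorem \ref{main}(b) is proved in \S7. In \S8
we indicate what remains open.

\section{$\Si_r$ as degeneracy loci of a bundle map}

In local coordinates $(y,p)$ on $N$ a family is given by a frame $X(y,p)$
depending on the parameter $p$. Let $\jj(y,p)\in J^{k-1}$ be the jet at $0$ of
$X(y+\,\cdot\,,p)$. We call the family {\it generic} if $\jj$ is transversal to
all $S_r$, for all $k$. The growth vector does not depend on coordinates. So, by
Theorem \ref{strata}, the sets $S_r$ glue into submanifolds of the bundle of
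fiberwise jets. Full jets project submersively onto fiberwise jets. Hence Thom's
theorem shows that generic families form a residual set in the Whitney
$C^\infty$-topology.

We recall the map $\Phi:L_k(\CV)\to\CT$ of \cite[\S2]{KS} in a form convenient
for us. A local basis $X$ of $\CV$ trivializes $L_k(\CV)$ and gives the local map
$\Phi_X:u\mapsto X_u$. If $X'$ is another basis, the Leibniz rule gives
$\Phi_{X'}=\Phi_X\circ\Theta$. Here $\Theta$ is a smooth automorphism of
$L_k(\CV)$ which preserves the subbundles $L_j(\CV)$ and is the identity on their
successive quotients. Such automorphisms form a convex set. A partition of unity
therefore yields a global map $\Phi$ which is locally of the form
$\Phi_X\circ\Theta$. In particular $\Phi(L_j(\CV)_x)=\CV_x^j$.

Let $\mathcal H$ be the open set of maps injective on $L_1(\CV)$ in the total
space of $\Hom(L_k(\CV),\CT)$. Let $\Omega_r^\circ\subset\mathcal H$ consist of
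the maps of rank $r_j$ on $L_j(\CV)$ for each $j$, and put
$\Omega_r=\bigcup_{r'\le r}\Omega^\circ_{r'}$. Then
$\Si_r^\circ=\Phi^{-1}(\Omega_r^\circ)$ and $\Si_r=\Phi^{-1}(\Omega_r)$. The
submanifold $\Omega_r^\circ$ has codimension $cd(r)$. In a fiber, its tangent
space at $\vf$ consists of the maps $\dot\vf$ such that
\begin{equation}\label{tangent}
\dot\vf(L_j\cap\ker\vf)\subset\vf(L_j)\qquad\text{for all }j\le k.
\end{equation}

\begin{lemma}\label{local}
The section $\Phi$ is transversal to $\Omega_r^\circ$ at a point if and only if
$\Psi_k\circ\jj$ is transversal to $\Mat_r$ there.
\end{lemma}

\begin{proof}
Composition with $\Theta$ is a diffeomorphism preserving $\Omega_r^\circ$. So we
may replace $\Phi$ by $\Phi_X$, with $X$ as in \eqref{frame}. In the basis
$X_1,\dots,X_n,\pa/\pa y_{n+1},\dots,\pa/\pa y_m$ of $\CT$ we have
$\Phi_X=\mathrm{id}\oplus(\Psi_k\circ\jj)$. The slice $\mathrm{id}\oplus\Mat_k$
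meets $\Omega_r^\circ$ along $\Mat_r$. It does so transversally, since
\eqref{tangent} holds for all maps with values in $\vf(L^1)$ and for all maps
vanishing on $L^2\oplus\dots\oplus L^k$.
\end{proof}

\section{On graded subalgebras of the free Lie algebra}

Let $A=\bigoplus_{j\ge0}A^j$ be the free associative algebra on $x_1,\dots,x_n$,
that is, the enveloping algebra of $L$. Put $A_k=\bigoplus_{j\le k}A^j$ and
$A^+=\bigoplus_{j\ge1}A^j$. Each $u\in A^+$ has a unique expression
$u=\sum_iu_ix_i$ with $u_i\in A$.

Let $K\subset L$ be a graded subalgebra, $U\subset A$ its enveloping algebra, and
$U^+=KU$. Choose a homogeneous basis $z_1,z_2,\dots$ of a complement to $K$ in
$L$, and denote the ordered monomials in it by $z^\alpha$. By the
Poincar\'e--Birkhoff--Witt theorem (see \cite{Re}), $A$ is a free left $U$-module
with basis $\{z^\alpha\}$. Hence
\begin{equation}\label{pbw}
KA=\bigoplus_\alpha U^+z^\alpha,\qquad A=KA\oplus\bigoplus_\alpha\R z^\alpha.
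\end{equation}
The same theorem shows that $A/KA$, filtered by the number of factors from $L$,
has associated graded space $\Sym(L/K)$. The next lemma is classical.

\begin{lemma}\label{fox}
{\rm(a)} An element $u\in L$ lies in $[K,K]$ if and only if $u_i\in KA$ for all
$i$.

{\rm(b)} For $j\ge1$ there is a natural exact sequence
$$0\to(K/[K,K])^j\to(A/KA)^{j-1}\otimes L^1\to(A/KA)^j\to0.$$
Consequently
$1-\sum_j\dim(K/[K,K])^j\,t^j=(1-nt)\prod_j(1-t^j)^{-\dim L^j/K^j}$.
\end{lemma}

\begin{proof}
The condition in (a) means that $u$ lies in
$$KA^+=KU^+\oplus\bigoplus_{\alpha\ne0}U^+z^\alpha.$$
Since $L=K\oplus\bigoplus\R z_a$, we get $L\cap KA^+=K\cap KU^+$. This contains
$[K,K]$. The homomorphism $U\to\Sym(K/[K,K])$ sends $KU^+$ to polynomials without
linear terms, which gives the opposite inclusion.

For (b), note that $A^+/KA^+=(A/KA)\otimes L^1$. The kernel of its projection to
$A^+/KA$ is $(K+KA^+)/KA^+=K/[K,K]$. The last identity follows by counting
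dimensions with the help of \eqref{pbw}.
\end{proof}

Put $L'=\bigoplus_{j\ge2}L^j$ and $L''=[L',L']$. The following lemma is needed
only in \S7.

\begin{lemma}\label{bracket}
Suppose that $K\subset L'$, $z\in L\setminus K$ and $u\in K^l\setminus L''$. Then
$[z,u]\notin[K,K]$.
\end{lemma}

\begin{proof}
By Lemma \ref{fox}(a) applied to $L'$, some $u_i$ has a nonzero image $p$ in
$(A/L'A)^{l-1}=\Sym^{l-1}L^1$. We have $[z,u]_i=zu_i-uz_i\equiv zu_i$ modulo
$KA$. The element $zu_i$ is a combination of products of $l$ factors from $L$.
Its symbol in $\Sym^l(L/K)$ is $zp$, which is nonzero since $z\notin K$ and
$K^1=0$. Thus $[z,u]_i\notin KA$, and Lemma \ref{fox}(a) applies.
\end{proof}

\begin{lemma}\label{numbers}
{\rm(a)} $d_{j+1}>d_j$ for $j\ge2$.

{\rm(b)} $d_{j+2}\ge2d_j$ for $j\ge3$.

{\rm(c)} If $n\ge3$, then $d_3\ge\pa_2$ and
$d_4-\binom{d_2}2\ge\pa_3\ge2\pa_2$.
\end{lemma}

\begin{proof}
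(a) The centralizer of $x_1$ in $A$ is $\R[x_1]$, so $\ad x_1:L^j\to L^{j+1}$ is
injective. Its image misses $(\ad x_2)^jx_1$, because $L^j$ has no nonzero
element involving $x_2$ alone.

(b) Witt's identity $n^j=\sum_{i|j}id_i$ gives $n^j-2n^{j/2}\le jd_j\le n^j$.
Hence
$$\frac{d_{j+2}}{d_j}\ge\frac{jn^2}{j+2}\bigl(1-2n^{-(j+2)/2}\bigr).$$
The right side increases in $n$ and $j$, and it is at least $2$ for $(n,j)=(2,4)$
and $(3,3)$. For $(n,j)=(2,3)$ we have $d_3=2$ and $d_5=6$.

(c) This follows from the formulas
$$\pa_2=\tfrac{n(n+1)}2,\quad d_3=\tfrac{n(n^2-1)}3,\quad
\pa_3=\tfrac{n(n+1)(2n+1)}6,\quad d_4-\tbinom{d_2}2=\tfrac{n(n^2-1)(n+2)}8.
\qedhere$$
\end{proof}

\section{Strata in the space of jets}

\subsection{Deformations of a frame}
Fix a frame $X$ and put
$$K^j=\{u\in L^j:\vf(u)\in T_{j-1}\},\qquad K=\bigoplus_jK^j,\qquad D=[K,K].$$
Thus $u\in K^j$ if and only if $u$ is the degree $j$ part of some
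$\hat u\in L_j\cap\ker\vf$. The commutator of two fields vanishing at $0$ also
vanishes at $0$, so $K$ is a graded subalgebra. Clearly $K^1=0$. If $X$ has
growth vector $r$, then $L^j/K^j\cong T_j/T_{j-1}$ has dimension $e_j$. Lemma
\ref{fox}(b) gives
\begin{equation}\label{dims}
\dim K^j=h_j,\qquad\dim K^j/D^j=g_j\qquad(j\le k).
\end{equation}

Every $u\in A$ defines a differential operator $X_u$, and a functional
$\delta_u(f)=(X_uf)(0)$ on functions.

\begin{lemma}\label{function}
Let $\ell$ be a linear function on $A^j$ vanishing on $(KA)^j$. There is a
polynomial $f$ such that $\delta_u(f)=0$ for $u\in A_{j-1}$ and
$\delta_u(f)=\ell(u)$ for $u\in A^j$.
\end{lemma}

\begin{proof}
If $u\in K^i$ and $w\in A^{l-i}$, then $\delta_{\hat uw}=0$. Therefore
$\delta((KA)^l)\subset\delta(A_{l-1})$ for every $l$. By \eqref{pbw} and
induction, $\delta(A_l)$ is spanned by the $\delta_{z^\alpha}$ with
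$z^\alpha\in A_l$.

The vectors $\vf(z_a)$ are linearly independent. The functional
$\delta_{z^\alpha}$ has order $\sum\alpha_a$ and principal symbol
$\prod\vf(z_a)^{\alpha_a}$. So these functionals are linearly independent on
polynomials. Choose $f$ with $\delta_{z^\alpha}(f)=0$ for $z^\alpha\in A_{j-1}$
and $\delta_{z^\alpha}(f)=\ell(z^\alpha)$ for $z^\alpha\in A^j$. Then
$\delta_u(f)$ vanishes for $u\in A_{j-1}$, hence also for $u\in(KA)^j$. The lemma
follows from \eqref{pbw}.
\end{proof}

\begin{proposition}\label{deform}
Let $j\ge2$, and let $\beta:L^j\to Q$ be a linear map vanishing on $D^j$. There
are polynomial $Q$-valued vector fields $Y_1,\dots,Y_n$ such that for all
$t\in\R$ the frame $X^t=X+tY$ satisfies
$$\vf^t=\vf\ \text{ on }L_{j-1},\qquad\vf^t=\vf+t\beta\ \text{ on }L^j.$$
\end{proposition}

We call $X^t$ a {\it deformation of level $j$}.

\begin{proof}
By Lemma \ref{fox}(a), the map $u\mapsto(u_1,\dots,u_n)$ embeds $L^j/D^j$ into
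the sum of $n$ copies of $(A/KA)^{j-1}$. Hence $\beta(u)=\sum_i\ell_i(u_i)$ for
some linear maps $\ell_i:A^{j-1}\to Q$ vanishing on $(KA)^{j-1}$. Apply Lemma
\ref{function}, in degree $j-1$, to the components of $\ell_i$. This gives
polynomials $f_{il}$, and we put $Y_i=\sum_{l>n}f_{il}\,\pa/\pa y_l$.

For a word $w=x_{i_1}\cdots x_{i_p}$ with $p\le j$ we have
$$X^t_w-X_w=t\sum_{q=1}^pX_{i_1}\cdots X_{i_{q-1}}\,Y_{i_q}\,
X^t_{i_{q+1}}\cdots X^t_{i_p}.$$
Apply this to a function and evaluate at $0$. By the Leibniz rule the $q$th
summand is a sum of products, each containing a factor $\delta_{w'}(f_{i_ql})$.
Here $w'$ is obtained from $x_{i_1}\cdots x_{i_{q-1}}$ by deleting some letters.
This factor vanishes unless $q=p=j$ and no letter is deleted. Thus
$\delta^t_w=\delta_w$ for $p<j$. For $p=j$ the functional $\delta^t_w-\delta_w$
is the derivative along the vector $t\,\ell_{i_j}(x_{i_1}\cdots x_{i_{j-1}})$.
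The claim follows by linearity.
\end{proof}

\subsection{Proof of Theorem \ref{strata}}
By \eqref{dims}, a realizable vector has $g_j\ge0$. We prove the other assertions
by induction on $k$. The case $k=1$ is trivial. Let $r^-=(r_1,\dots,r_{k-1})$,
and let $S^-\subset J^{k-1}$ be the preimage of $S_{r^-}\subset J^{k-2}$. By
induction it is a nonempty submanifold of codimension $c(r^-)$.

Over $S^-$ the spaces $T_j$ and $K^j$ with $j<k$ form smooth vector bundles. The
space $D^k$ is the image of the bundle map
$\bigoplus_{0<i<k}K^i\otimes K^{k-i}\to L^k$. By \eqref{dims} and \eqref{gdef},
at every point of $S^-$ its codimension is the coefficient of $t^k$ in
$(nt-1)\prod_{j<k}(1-t^j)^{-e_j}$. This coefficient depends only on $r^-$ and
equals $e_k+g_k$. So $B^k=L^k/D^k$ is a vector bundle of rank $e_k+g_k$ over
$S^-$. The map $\vf$ induces a bundle map
\begin{equation}\label{sigma}
\sigma:B^k\to T/T_{k-1},
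\end{equation}
and $S_r$ is the set where $\sigma$ has rank $e_k$.

A deformation of level $k$ stays in $S^-$ and changes neither $D^k$ nor
$T_{k-1}$. Since $Q$ projects onto $T/T_{k-1}$, it replaces $\sigma$ by
$\sigma+t\bar\beta$, where the linear map $\bar\beta$ is arbitrary. Therefore
$\sigma$ takes every rank up to $\min(\rk B^k,m-r_{k-1})$. In particular $S_r$ is
nonempty when $g_k\ge0$. For the same reason $\sigma$ is transversal to all the
rank strata. Hence $S_r$ is a submanifold of $S^-$ of codimension
$$(\rk B^k-e_k)(m-r_{k-1}-e_k)=g_k(m-r_k)=c(r)-c(r^-).\eqno\qed$$

\section{Transversality theorem and resonant vectors}

\subsection{The criterion}
Since $\prod_j(1-t^j)^{d_j}=1-nt$, we can rewrite \eqref{gdef} as
$$1-\sum g_jt^j\equiv\prod_{i=1}^s(1-t^{a_i})\pmod{t^{k+1}}.$$
If $s\le1$, then $g_j=h_j$ for all $j$. Otherwise put $a=a_1$ and $b=a_2$. For
indices not exceeding $k$ we get
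\begin{equation}\label{first}
g_j=h_j\ \ (j<a+b),\qquad g_{a+b}=h_{a+b}-q,\qquad
q=\begin{cases}h_b&\text{if }a<b,\\ \binom{h_b}2&\text{if }a=b.\end{cases}
\end{equation}
Note that $q\ge1$.

Let $r$ be realizable. By \eqref{dims},
$$cd(r)-c(r)=\sum_j(m-r_j)\dim D^j.$$
If $r$ is resonant, this is positive by \eqref{first}. Then $\Psi_k$ is not
transversal to $\Mat_r$ at any point of $S_r$, since $S_r$ has codimension $c(r)$
everywhere.

If $r$ is not resonant, let $l$ be the last index with $r_l<m$. By \eqref{first},
$D^j=0$ for $j\le l$, and so $c(r)=cd(r)$. The deformations of levels
$2,\dots,l$ show that the composition of $\Psi_k$ with the projection
$\Mat_k\to\Mat_l$ is a submersion at each point of $S_r$. The remaining rank
conditions $r_j=m$, $j>l$, are open. Hence $\Psi_k$ is transversal to $\Mat_r$.
This proves the first assertion of Theorem \ref{trans}.

\subsection{The lower bound}

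\begin{proposition}\label{lower}
If $r$ is realizable and resonant, then $c(r)\ge\tau$.
\end{proposition}

\begin{proof}
Truncating $r$ does not increase $c(r)$, so we may assume that $k=a+b$. Then
$r_j\le m-1$ for all $j$. Also $b\ge b_0$, since $d_2=1$ for $n=2$. Write
$$c(r)=\sum_jg_j(m-1-r_j)+\sum_jg_j.$$
By \eqref{first} the last sum equals $\pa_k-r_k-q$ and is at least $2$. Hence
\begin{equation}\label{estimate}
c(r)\ge\sum_{j\le b}h_j(m-1-r_j)+\max(\pa_k-m+1-q,\,2).
\end{equation}
Put $h=h_b$. The right side of \eqref{estimate} is
$$F(h)=\begin{cases}
m-\pa_a+h(m-\pa_b+h)+\max(\pa_k-m+1-h,\,2)&\text{if }a<b,\\[2pt]
h(m-1-\pa_b+h)+\max\bigl(\pa_k-m+1-\binom h2,\,2\bigr)&\text{if }a=b.
\end{cases}$$
In both lines the product is $h\rho$, where $\rho=m-1-r_b\ge0$. Replacing $h$ by
$h+1$ adds $h+\rho+1$ to this product and lowers the last term by at most $h$. So
$F$ is increasing in the range $h\ge1$, $\rho\ge0$.

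\smallskip
{\it Case 1: $m<\pa_{b_0}-1$.} If $n=2$, then $m=3$ and $r=(2,2,2,2,2)$. Here
$g_j=j-1$ and $c(r)=10$. If $n\ge3$, then $h_2\ge\pa_2-m+1\ge3$. Thus $a=b=2$ and
$c(r)\ge F(\pa_2-m+1)\ge\tau$.

\smallskip
{\it Case 2: $m\ge\pa_b-1$.} We may lower $h$ to $1$ if $a<b$, and to $2$ if
$a=b$, without making $\rho$ negative. This gives
$$c(r)\ge m+1+\varepsilon-\pa_a-\pa_b+\max(\pa_k,m+2),$$
where $\varepsilon=1$ if $a=b$ and $\varepsilon=0$ otherwise. We have
$\varepsilon\ge\varepsilon_{k-2}$. By Lemma \ref{numbers}(a),
$\pa_a-\pa_2\le\pa_{k-2}-\pa_b$. Hence $c(r)\ge\tau_{k-2}\ge\tau$.

\smallskip
{\it Case 3: $\pa_{b_0}-1\le m\le\pa_b-2$.} Then $b>b_0$, and
$$\tau\le\tau_{b-1}\le m+2-\pa_2-\pa_{b-1}+\pa_{b+1}\le\pa_{b+1}+d_b-\pa_2.$$
If $a<b$, we use $h\le d_b$ and Lemma \ref{numbers}(a),(b) to get
$$c(r)\ge F(h)\ge\pa_{a+b}-\pa_a-d_b\ge\pa_{b+2}-\pa_2-d_b
\ge\pa_{b+1}+d_b-\pa_2.$$
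If $a=b$, the same lemma gives $d_{b+2}+\dots+d_{2b-1}\ge2(d_3+\dots+d_b)$. Since
$r_{2b-1}<\pa_b$, we obtain
$$c(r)\ge\sum_{j<2b}g_j=\pa_{2b-1}-r_{2b-1}\ge\pa_{b+1}+\pa_b-2\pa_2
\ge\pa_{b+1}+d_b-\pa_2.\qedhere$$
\end{proof}

\subsection{Extremal vectors}\label{extremal}
We now construct a realizable resonant vector with $c(r)=\tau$.

Suppose first that $m<\pa_{b_0}-1$. For $n=2$ take $r=(2,2,2,2,2)$. For $n\ge3$
take $r=(n,m-1,m-1,m-1)$. In the latter case
$$g_2=\pa_2-m+1\le d_2,\qquad g_3=d_3,\qquad g_4=d_4-\tbinom{g_2}2.$$
These numbers are positive by Lemma \ref{numbers}(c), and their sum is
$c(r)=\tau$.

Now let $m\ge\pa_{b_0}-1$, and choose $b$ with $\tau_b=\tau$. If $b>b_0$ and
$\pa_{b+1}\ge m+2$, then $\tau_b-\tau_{b-1}\ge d_{b+2}-d_b-1>0$, which is
impossible. So either $\pa_{b+1}\le m+1$ or $b=b_0$. In both cases
$\pa_b\le m+1$. Let $\nu_j$ be the number of terms of the list $2,b,b+2$ which do
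not exceed $j$. Put $k=b+2$ and
$$r_j=\min(m-1,\ \pa_j-\nu_j),\qquad j\le k.$$
For $j\le b$ we have $r_j=\pa_j-\nu_j$. Hence $a_1=2$, $a_2=b$ and $q=1$.
Moreover $h_k\ge1$. By \eqref{first} and Theorem \ref{strata}, $r$ is realizable,
and it is resonant. For $j>b$ the number $g_j$ vanishes unless $r_j=m-1$, and
$\sum g_j=\pa_k-r_k-1=\max(\pa_k-m,2)$. So \eqref{estimate} is an equality, and
$c(r)=\tau_b=\tau$.

For use in \S7, note that each of these vectors is of one of two types.
\begin{itemize}
\item[(I)] $k=b+2$, and $r_j=\pa_j-\nu_j$ for all $j\le b+1$.
\item[(II)] $k=b_0+2$, $m\le\pa_{k-1}-2$ and $r_{k-1}=r_k=m-1$.
\end{itemize}

\subsection{End of the proof of Theorem \ref{trans}}
The non-transversal set is the union of the $S_r$ with $r$ resonant. By
Proposition \ref{lower} its codimension is at least $\tau$. An extremal vector
can be prolonged to any greater length by giving the map \eqref{sigma} maximal
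rank at each further step. This does not change $c(r)$. So the codimension equals
$\tau$ for all large $k$.

It remains to estimate $\tau$. For $b\ge b_0$ we have
$\pa_{b+2}\ge2(\pa_2+\pa_b-1)$. Indeed, for $b=b_0$ this reads $14\ge14$ if
$n=2$, and follows from Lemma \ref{numbers}(c) if $n\ge3$. The induction step is
Lemma \ref{numbers}(b). Therefore
$$\tau_b\ge m-\tfrac12\pa_{b+2}+\max(m+2,\pa_{b+2})\ge\tfrac32m+1.$$
If $n\ge3$ and $m<\pa_2-1$, then $\tau\ge d_4-\binom{d_2}2\ge2\pa_2>2m$. The case
$(n,m)=(2,3)$ is clear. \qed

\begin{corollary}\label{admissible}
The set $S_r$ is nonempty and of codimension less than $\tau$ if and only if
$cd(r)<\tau$. Its codimension is then $cd(r)$.
\end{corollary}

\begin{proof}
For realizable $r$ we have either $c(r)=cd(r)$ or $\tau\le c(r)<cd(r)$. It
remains to show that $cd(r)\ge\tau$ if $r$ is not realizable. Let $j$ be the
first index with $g_j<0$. Then $j\ge a_1+a_2$ by \eqref{first}. The vector
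$r'=(r_1,\dots,r_{j-1},r_j+g_j)$ has last increment $e_j+g_j=\rk B^j\ge0$, and
its last coefficient $g'_j$ is $0$. So it is realizable, and it is resonant
because $r'_j<m$. Hence $\tau\le c(r')=c(r_1,\dots,r_{j-1})\le cd(r)$.
\end{proof}

In the terminology of \cite[\S6]{KS}, it follows that the admissible strata are
exactly the potentially admissible ones.

\section{Determinantal formulas and their application}

\subsection{Determinantal formula}
All cohomology has coefficients in $\Z_2$. Let $Z$ be a closed subset of a
manifold $N$. Suppose that $Z$ is a finite disjoint union of submanifolds,
ordered so that each initial union is closed. Suppose that the last one,
$Z^\circ$, has codimension $c$ and the others have larger codimension. By the
Thom isomorphism and the exact sequence of a triple, at most one class in
$H^c(N,N\setminus Z)$ restricts to the Thom class of $Z^\circ$. When it exists,
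its image in $H^c(N)$ is the {\it dual class} $[Z]$.

We use the formula of Kempf--Laksov and Fulton, see \cite{KL},
\cite[10.2]{F}, in its real form \cite[Corollary 1]{KS}. It states that the set
$\Omega_r\subset\mathcal H$ has a dual class, equal to the pullback to
$\mathcal H$ of the determinant in \eqref{giambelli}. For a flag with one term
the same result is the Thom--Porteous formula. Namely, let a bundle map $B\to C$
be transversal to the rank strata. Then the locus where its rank is at most $e$
has dual class $\det(w_{\rk C-e-i+j}(C-B))_{1\le i,j\le\rk B-e}$.

\subsection{Proof of Theorem \ref{main}(a)}
Since $\CV$ is generic, each nonempty $\Si^\circ_{r'}$ is a submanifold of
codimension $c(r')$. If $r'$ is resonant, then $cd(r')>c(r')\ge\tau$. So no
resonant vector occurs when $\dim N<\tau$. When $cd(r)<\tau$, the resonant
vectors which occur differ from $r$, and their loci have codimension greater than
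$cd(r)$.

If $r'$ is not resonant, then $c(r')=cd(r')$. If moreover $r'\le r$ and
$r'\ne r$, then the Young diagram of $r'$ strictly contains that of $r$, and so
$cd(r')>cd(r)$. Thus $\Si_r$ has the expected codimension.

At a point of $\Si_r^\circ$ the map $\jj$ is transversal to $S_r$, and $\Psi_k$
is transversal to $\Mat_r$ by Theorem \ref{trans}. Hence $\Psi_k\circ\jj$ is
transversal to $\Mat_r$. By Lemma \ref{local}, $\Phi$ is transversal to
$\Omega_r^\circ$. So $\Phi$ pulls the class of $\Omega_r$ in
$H^{cd(r)}(\mathcal H,\mathcal H\setminus\Omega_r)$ back to a class in
$H^{cd(r)}(N,N\setminus\Si_r)$ which restricts to the Thom class of
$\Si_r^\circ$. This gives \eqref{giambelli}. \qed

\begin{corollary}
A generic distribution has only growth vectors with $cd(r)\le m$. In particular,
if $\pa_k\ge2m$, then $\CV^k_x=T_xM$ at every point.
\end{corollary}

\begin{proof}
The first claim is immediate. If $r_k<m$, then $cd(r)\ge s=\pa_k-r_k>m$.
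\end{proof}

\begin{example}
Let $n=2$ and $m=9$, the first case not covered in \cite{KS}. The maximal growth
vector is $(2,3,5,8,9)$. The other vectors which a generic plane field can have,
with their codimensions, are
$$\begin{array}{llll}
(2,3,5,7,9):2,&(2,3,4,7,9):5,&(2,3,5,6,9):6,&(2,3,5,8,8,9):6,\\
(2,2,4,7,9):7,&(2,3,5,7,8,9):7,&(2,3,4,6,9):8.
\end{array}$$
For instance, $(2,3,5,8,8,9)$ has the diagram $(1^6)$, and the class of its locus
is $w_6(L_5(\CV)-TM)$.
\end{example}

\subsection{A formula for any number of parameters}
The map \eqref{sigma} is transversal to the rank strata in all codimensions. This
gives the class of each degeneration inside the stratum of the previous ones.

Let $r=(r_1,\dots,r_k)$ be realizable, $k\ge2$, and let $r^-$ be obtained by
deleting $r_k$. Over $\Si^\circ_{r^-}$ we have the bundles
$E^j=\CV^j/\CV^{j-1}$ for $j<k$. Give $E^j$ the weight $j$, and let $\CS^l$ be
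the part of weight $l$ of $\Sym(E^1\oplus\dots\oplus E^{k-1})$.

\begin{theorem}\label{step}
For a generic family with any number of parameters, the possibly empty locus
$\Si_r\cap\Si^\circ_{r^-}$ has codimension $g_k(m-r_k)$ in the manifold
$\Si^\circ_{r^-}$. Its dual class in $H^*(\Si^\circ_{r^-})$ is
$$\det\Bigl(w_{m-r_k-i+j}\bigl(\CT/\CV^{k-1}+\CS^k-\CS^{k-1}\otimes\CV\bigr)
\Bigr)_{1\le i,j\le g_k}.$$
\end{theorem}

\begin{proof}
The maps $L^j(\CV)_x\to\CT_x/\CV_x^{j-1}$ induced by $\Phi_X$ do not depend on
$X$. So the bundles $K^j$ for $j<k$, the bundle $B^k$ and the map
$\sigma:B^k\to\CT/\CV^{k-1}$ are defined globally over $\Si^\circ_{r^-}$. By
genericity, $\jj:\Si^\circ_{r^-}\to S^-$ is transversal to the strata contained
in $S^-$. By \S4.2, $\sigma$ is then transversal to the rank strata, and the
Thom--Porteous formula applies.

It remains to identify $B^k$. In each fiber let $\tilde K$ be the subalgebra
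generated by the $K^j$ with $j<k$. It agrees with $K$ in degrees less than $k$,
and $\tilde K^k=[\tilde K,\tilde K]^k=D^k$. Lemma \ref{fox}(b) gives a natural
isomorphism $(A/\tilde KA)^{k-1}\otimes L^1\cong(A/\tilde KA)^k$. The two sides
form vector bundles with natural filtrations. Their associated graded bundles are
$\CS^{k-1}\otimes\CV$ and $\CS^k\oplus B^k$. Hence
$B^k=\CS^{k-1}\otimes\CV-\CS^k$ as virtual bundles.
\end{proof}

\begin{example}
For $r=(n,\dots,n)$ all the successive loci are closed submanifolds, and
$B^j=L^j(\CV)/(L'')^j(\CV)$ is defined on the whole of $N$. Iterating, we get
$$[\Si_{(n,\dots,n)}]=\prod_{j=2}^kw_{\rm top}\bigl(\Hom(B^j,\CT/\CV)\bigr).$$
For $n=2$, $m=3$, $k=5$ this class has degree $10$, whereas the determinant
\eqref{giambelli} has degree $12$.
\end{example}

\section{Failure of transversality in dimension $\tau$}

Here we prove Theorem \ref{main}(b). It does not follow formally from Theorem
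\ref{trans}, because the derivatives of $\jj$ along the $m$ space directions
cannot be prescribed freely. Let $r$ be the extremal vector of
\S\ref{extremal}.

\begin{proposition}\label{inject}
There is a frame with growth vector $r$ at $0$ such that no nonzero $v\in T$ is
mapped by $d_0\jj$ to a vector tangent to $S_r$.
\end{proposition}

\begin{proof}
{\it Choice of a frame.} Construct a frame with growth vector $r$ level by level,
as in \S4.2. In type (I) we can arrange that $K^j\cap L''=0$ for $j\le b+1$.
Indeed, in these degrees only $K^2$ and $K^b$ are nonzero, and $L^2\cap L''=0$.
For $b>2$ the line $K^b$ is the kernel of \eqref{sigma} at level $b$ and can be
chosen arbitrarily. Note that $L^j\not\subset L''$ for every $j$, since
$(\ad x_1)^{j-1}x_2\notin L''$. As $D\subset L''$, this also shows that
$L^j/D^j\ne0$. So by deformations of levels $k+1,k+2,\dots$ we can make the frame
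bracket generating, which means that $\vf(L)=T$.

Put $l=b$ in type (I) and $l=k$ in type (II). For $2\le i\le l$ choose a
complement to $K^i\cap L''$ in $K^i$, and lift it to a subspace
$H_i\subset L_i\cap\ker\vf$. Put $\gamma_i=\dim H_i$. Let $\mathcal X$ be the set
of bracket generating frames with growth vector $r$ and with the given
restriction of $\vf$ to $L_l$. For $X\in\mathcal X$ define
$$R_X:T\to\bigoplus_{i=2}^l\Hom(H_i,T/T_i),\qquad
R_X(v)(\hat u)=d_0X_{\hat u}(v)\bmod T_i.$$
If $d_0\jj(v)$ is tangent to $S_r$, then $R_X(v)=0$ by \eqref{tangent}. So it is
enough to find $X$ with $R_X$ injective. Since $X_{\hat u}(0)=0$, we have
\begin{equation}\label{linear}
d_0X_{\hat u}(\vf(\hat z))=\vf([\hat z,\hat u])\qquad
(\hat z\in L,\ \hat u\in H_i).
\end{equation}

\smallskip
{\it A rank estimate.} Choose $X\in\mathcal X$ maximizing the sum of the ranks of
$R_X$ on $T_1,\dots,T_l$ and $T$. Suppose that $R_X(v)=0$ for some $v\ne0$, and
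let $v\in T_j\setminus T_{j-1}$. Write $v=\vf(\hat z)$, where $\hat z\in L_j$ has
leading term $z\in L^j\setminus K$. Put $T'=T_j$ if $j\le l$, and $T'=T$
otherwise.

Consider a deformation $X^t$ which stays in $\mathcal X$ for small $t$. By
semicontinuity and maximality, the rank of $R_{X^t}$ on $T'$ is constant for
small $t$. Hence $\frac d{dt}R_{X^t}(v)|_{t=0}$ lies in $R_X(T')$. So the span
$W$ of all these derivatives satisfies
\begin{equation}\label{upper}
\dim W<\dim T'.
\end{equation}

Let $2\le i\le l$ and $i+j>k$. A deformation of level $i+j$ stays in $\mathcal X$
for small $t$, and it preserves $\vf(\hat z)$. By \eqref{linear} it does not
change the components of $R_X(v)$ with index less than $i$. It changes the $i$th
component by $\hat u\mapsto t\beta([z,u])$, where $u$ is the degree $i$ part of
$\hat u$. By Lemma \ref{bracket}, the map $\hat u\mapsto[z,u]$ embeds $H_i$ into
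$L^{i+j}/D^{i+j}$. So the change of the $i$th component is arbitrary, and
\begin{equation}\label{below}
\dim W\ge\sum_{2\le i\le l,\ i+j>k}\gamma_i(m-r_i).
\end{equation}
We now reach a contradiction in each case.

\smallskip
{\it Type (II).} Here $K^k=L^k$, and the term $i=k$ is always present in
\eqref{below}. If $n\ge3$, then
$\dim W\ge\gamma_4\ge d_4-\binom{d_2}2\ge\pa_3>m$. If $n=2$, then
$\gamma_5\ge d_5-d_2d_3=4$, $\gamma_2=1$, $r_2=2$ and $r_3\le3$. For $j\le3$ we
get $\dim W\ge4>\dim T'$. For $j\ge4$ we get $\dim W\ge4+(m-2)>m$. Each of these
contradicts \eqref{upper}.

\smallskip
{\it Type (I).} We have $r_{b+1}-r_b=d_{b+1}\ge\pa_2$, by Lemma \ref{numbers} and
because $d_4=\pa_2=3$ for $n=2$. Hence $r_2+r_b\le r_k<m$.

If $j>b$, then \eqref{below} gives $\dim W\ge(m-r_2)+(m-r_b)>m$, contrary to
\eqref{upper}.

If $j=b$, use the deformations of level $k=b+2$ for which $\beta$ takes values in
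$Q\cap T_k$. For small $t$ they preserve $T_k$, and so they stay in $\mathcal X$.
The argument above, with $i=2$, gives $\dim W\ge r_k-r_2\ge r_b=\dim T'$. This
contradicts \eqref{upper}.

If $2\le j<b$, take a nonzero $\hat u\in H_2$. Then $[z,u]$ is an element of
$L''$ of degree $j+2\le b+1$, and it is nonzero by Lemma \ref{bracket}. So it is
not in $K$, and $\vf([\hat z,\hat u])\notin T_{j+1}$. This contradicts
$R_X(v)=0$.

If $j=1$, take a nonzero $\hat u\in H_b$. Then $[z,u]\ne0$, while $K^{b+1}=0$.
Thus $\vf([\hat z,\hat u])\notin T_b$, again contradicting $R_X(v)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Take $X$ as in Proposition \ref{inject}. The submanifold $S_r$ has codimension
$\tau$. Choose $n$-tuples $Y^{(1)},\dots,Y^{(\tau-m)}$ of polynomial $Q$-valued
fields whose jets, together with $d_0\jj(T)$, span a complement to its tangent
space. For the family $X+\sum_\nu p_\nu Y^{(\nu)}$ the map $\jj$ meets $S_r$
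transversally at the origin. Hence $\Si_r^\circ$ is nonempty for all nearby
families. Since $r$ is resonant, $cd(r)>c(r)=\tau=\dim N$.
\end{proof}

\section{Final remarks}

\noindent{\bf 1.} By Theorem \ref{strata}, the set of jets with growth vector at
most $r$ has codimension $\min c(r')$, the minimum being taken over the
realizable $r'\le r$. In high codimension the minimum need not be attained at
$r$. For $n=2$, $m=4$ and $k=11$, formula \eqref{gdef} gives
$c(2,3,\dots,3)=120$ and $c(2,2,\dots,2)=110$. So $\Si_r$ is in general larger
than the closure of $\Si_r^\circ$.

\medskip
\noindent{\bf 2.} Theorem \ref{step} gives a class on the preceding stratum
rather than on $N$. For an arbitrary resonant vector we have not found a closed
formula for the class on $N$ itself.

\begin{problem}
For a generic family and a realizable resonant vector $r$, express the class dual
to the closure of $\Si_r^\circ$ through the Stiefel--Whitney classes of $\CV$ and
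$\CT$.
\end{problem}

\begin{thebibliography}{SBIR}

\bibitem[Be]{Be} A.~Bella\"iche, {\em The tangent space in sub-Riemannian
geometry}, in: Sub-Riemannian geometry, Progr. Math., vol. 144, Birkh\"auser,
(1996), 1--78.

\bibitem[F]{F} W.~Fulton, {\em Flags, Schubert polynomials, degeneracy loci, and
determinantal formulas}, Duke Math. J., vol. 65, (1992), 381--420.

\bibitem[GV]{GV} V.~Ya.~Gershkovich and A.~M.~Vershik, {\em Nonholonomic
manifolds and nilpotent analysis}, J. Geom. Phys., vol. 5, (1988), 407--452.

\bibitem[Ig]{Ig} S.~Yu.~Ignatovich, {\em Realizable growth vectors of affine
control systems}, J. Dyn. Control Syst., vol. 15, (2009), 557--585.

\bibitem[KL]{KL} G.~Kempf and D.~Laksov, {\em The determinantal formula of
Schubert calculus}, Acta Math., vol. 132, (1974), 153--162.

\bibitem[KMS]{KMS} M.~Kazarian, R.~Montgomery and B.~Shapiro, {\em Characteristic
classes for the degenerations of two-plane fields in four dimensions}, Pacific J.
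Math., vol. 179(2), (1997).

\bibitem[KS]{KS} M.~Kazarian and B.~Shapiro, {\em A Giambelli-type formula for
subbundles of the tangent bundle}, Pacific J. Math., vol. 230, (2007);
arXiv:alg-geom/9611016. We follow the numbering of the arXiv version.

\bibitem[MA]{MA} J.~Mart\'inez-Aguinaga, {\em Existence and classification of
maximal growth distributions}, arXiv:2308.10762.

\bibitem[Re]{Re} C.~Reutenauer, Free Lie algebras, London Math. Soc. Monographs,
New Ser., vol. 7, (1993).

\bibitem[SBIR]{SBIR} G.~Sklyar, P.~Barkhayev, S.~Ignatovich and V.~Rusakov,
{\em Implementation of the algorithm for constructing homogeneous approximations
of nonlinear control systems}, arXiv:2111.15314.

\bibitem[SI]{SI} G.~Sklyar and S.~Ignatovich, {\em Description of all privileged
coordinates in the homogeneous approximation problem for nonlinear control
systems}, C. R. Math. Acad. Sci. Paris, vol. 344, (2007), 109--114.

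\bibitem[Vo]{Vo} T.~Vogel, {\em Existence of Engel structures}, Ann. of Math.
(2), vol. 169, (2009), 79--137.

\bibitem[Zh]{Zh} M.~Ya.~Zhitomirskii, {\em Normal forms of germs of
$2$-dimensional distributions in $\R^4$}, Funct. Anal. Appl., vol. 24, (1990).

\end{thebibliography}
\end{document}
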